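\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\one{\mathbf 1}\def\eps{\varepsilon}
\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cG{\mathcal G}\def\cB{\mathcal B}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}\DeclareMathOperator{\lis}{lis}

\begin{document}

\title[Fluctuations of soliton numbers and lengths]{Fluctuations of soliton numbers and lengths\\ in a multicolor box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, Lyu, Pylyavskyy and Sen found the first-order size of each fixed row and column of the soliton diagram of a random permutation of size $n$. We determine the fluctuations, with the index allowed to grow. The $c$th row is asymptotically normal if and only if $c=o(n^{2/5})$, and nearby rows converge to an explicit stationary Gaussian process. The $k$th soliton length fluctuates as a difference of independent Tracy--Widom variables for $k=o(n^{1/5})$, has a non-degenerate crossover law for $k\sim\alpha n^{1/5}$, and is a rounded Gaussian beyond that. The Gaussian results follow from an exact formula for the asymptotic covariance of any two rows, valid for every i.i.d.\ color law, and from a normal approximation that is uniform in the row and in the law.
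\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\kappa$-color BBS}
A state of the $\kappa$-color box-ball system (BBS) is a finitely supported sequence in $\{0,1,\dots,\kappa\}$, where $0$ marks an empty box. One time step treats the colors in the order $\kappa,\dots,1$. The balls of the current color jump, leftmost first, to the nearest empty box on their right. Eventually the balls separate into \emph{solitons}, blocks of non-increasing colors that travel unchanged.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the soliton lengths, and let $\rho_c$ count the solitons of length at least $c$. These are the columns and rows of a Young diagram, so
\begin{equation}\label{dual}
\lambda_k\ge c\iff\rho_c\ge k .
\end{equation}

\subsection{Overview of main results}
Lewis, Lyu, Pylyavskyy and Sen \cite{LLPS} studied two ways to fill the first $n$ boxes. In the \emph{permutation model} the colors form a uniform permutation of $1,\dots,n$. Their Theorem 2.1 says that for fixed $c$ and $k$,
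\begin{equation}\label{old}
\rho_c(n)\sim\frac n{c(c+1)},\qquad \lambda_k(n)\sim\bar\lambda_k(n):=2\sqrt n\,(\sqrt k-\sqrt{k-1}).
\end{equation}
In the \emph{independence model} the colors are i.i.d.\ with law $\mathbf p=(p_0,\dots,p_\kappa)$, and they found the order of each fixed column.

We obtain the limit laws behind \eqref{old} and remove the restriction to fixed indices. For the columns the outcome is as follows.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
range of $k$ & fluctuation of $\lambda_k(n)$ & limit law\\ \hline
$k\ll n^{1/5}$ & $(nk)^{1/6}$ & difference of independent Tracy--Widom\\
$k\sim\alpha n^{1/5}$ & $n^{1/5}$ & crossover law depending on $\alpha$\\
$n^{1/5}\ll k\ll n^{3/7}$ & $n^{3/8}k^{-7/8}$ & Gaussian\\
$k\asymp n^{3/7}$ & $1$ & integer part of a Gaussian\\
$k\gg n^{3/7}$ & at most $1$ & at most two values
\end{tabular}
\end{center}
For the rows we treat all i.i.d.\ color laws at once. We compute $\lim n^{-1}\Cov(\rho_c,\rho_d)$ exactly. The resulting formulas give the mean and standard deviation of every row, at every $n$, up to additive errors $1$ and $3$. They also give a necessary and sufficient condition for the central limit theorem.

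\subsection{Background and related works}
The one-color BBS is due to Takahashi and Satsuma \cite{TS}, and its soliton diagram for Bernoulli data was analyzed by Levine, Lyu and Pike \cite{LLP}. In the multicolor independence model, Kuniba, Lyu and Okado \cite{KLO} found the row densities. Kuniba and Lyu \cite{KL} proved laws of large numbers, large deviations and central limit theorems for fixed rows. For one color, covariances of the conserved quantities were computed by Kuniba, Misguich and Pasquier \cite{KMP}. In the permutation model $\lambda_1$ is the length of a longest decreasing subsequence, so its limit law is the theorem of Baik, Deift and Johansson \cite{BDJ}. We know of no published limit law for the other columns of that model.

We start from the circular exclusion process and the Greene--Kleitman formula of \cite{LLPS}. We read them as Hammersley's process on a ring and last passage percolation on a cylinder. For the analogous exclusion process on a ring, the current variance was computed in \cite{DEM} and the diffusion constant of a second class particle in \cite{DE}. Our formula \eqref{vperm} is a counterpart of the latter. The scale $k\asymp n^{1/5}$ corresponds to the relaxation scale studied by Baik and Liu \cite{BL1,BL2}.

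Corwin, Gu and Sorensen \cite{CGS} used a periodic Pitman transform to express the long-time covariance of solutions of the periodic KPZ equation with different slopes. Our coupling of two carriers is a zero-temperature construction of this kind, and goes back to the combinatorial $R$ \cite{NY} and to multiline queues \cite{FM}. Aggarwal, Corwin and Schmid \cite{ACS} constructed the periodic directed landscape by gluing planar ones, and proved that periodic exponential last passage percolation converges to it. Our treatment of the critical window shares the idea of local comparison with the plane, but does not use their results.

\subsection{Organization}
Section \ref{s:results} states the results and Section \ref{s:key} the deterministic lemmas. Section \ref{s:general} treats a general color law, and Section \ref{s:gauss} deduces the Gaussian limits in both models. Section \ref{s:edge} deals with $k=O(n^{1/5})$. The deterministic lemmas are proved in Section \ref{s:comb}.

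\subsection{Notation}
We write $\Phi$ for the standard normal distribution function, $\sd$ for standard deviation, and $\Rightarrow$ for convergence of finite-dimensional distributions. A sequence is \emph{asymptotically normal} if some affine normalization of it converges in law to $N(0,1)$. The length of a longest non-decreasing subsequence of a word $w$ is $\lis(w)$. The constant $C$ may change from line to line.

\section{Statement of results}\label{s:results}

\subsection{An arbitrary color law}
It is convenient to reverse the order of the colors. A word with letters in $(0,1]$ encodes a BBS state: the letter $1$ is an empty box, and the other values that occur receive the colors $1,2,\dots$ in decreasing order. Let $U_1,U_2,\dots$ be i.i.d.\ with an arbitrary law $\mu$ on $(0,1]$, and let $\rho_c(n),\lambda_k(n)$ refer to the word $U_1\cdots U_n$. Put $h_0=1$ and
\[
h_c=\P(U_1\le\dots\le U_c),\qquad r_c=h_{c+1}/h_c,\qquad\theta_c=r_{c-1}-r_c .
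\]
Uniform $\mu$ gives the permutation model, with $h_c=1/c!$. Finitely supported $\mu$ gives the independence model, with $\sum_c h_cz^c=\prod_{i=0}^\kappa(1-p_iz)^{-1}$. For $0\le c\le d$ define
\begin{equation}\label{Sigma}
\Sigma_{c,d}=\Sigma_{d,c}=r_d(1-r_c)+\sum_{m=1}^c\frac{h_{c-m}h_{d+m}}{h_ch_d}\,(2r_{d+m}-r_c-r_d).
\end{equation}
For $c,d\ge1$ let
\[
v_{c,d}=\Sigma_{c,d}-\Sigma_{c-1,d}-\Sigma_{c,d-1}+\Sigma_{c-1,d-1},\qquad v_c=v_{c,c}.
\]

\begin{theorem}[Rows for every color law]\label{t:general}
Let $\mu$ be arbitrary and $c,d\ge1$.
\begin{description}
\item[(i)] $\lim_{n\to\infty}n^{-1}\Cov(\rho_c(n),\rho_d(n))=v_{c,d}$.
\item[(ii)] For every $n\ge1$ we have $|\E\rho_c(n)-n\theta_c|\le1$ and $|\sd\rho_c(n)-\sqrt{nv_c}|\le3$. If $v_c>0$, then with an absolute constant $C$,
\[
\sup_x\Big|\P\Big(\frac{\rho_c(n)-n\theta_c}{\sqrt{nv_c}}\le x\Big)-\Phi(x)\Big|\le C(nv_c)^{-1/6}.
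\]
\end{description}
In particular, when $c$ and $\mu$ depend on $n$ in any way, $\rho_c(n)$ is asymptotically normal if and only if $nv_c\to\infty$.
\end{theorem}

\subsection{The permutation model}
Here $\theta_c=1/(c(c+1))$.

\begin{theorem}[The permutation model -- Rows]\label{t:rows}\leavevmode
\begin{description}
\item[(i)] For all $c\ge1$,
\begin{equation}\label{vperm}
v_c=\frac{4^c\,c!^2}{2c^2\,(2c+1)!}-\frac1{c^2(c+1)^2}>0,
\end{equation}
and $v_c\sim\frac{\sqrt\pi}4c^{-5/2}$. Hence $\rho_c(n)$ is asymptotically normal if and only if $c=o(n^{2/5})$.
\item[(ii)] Let $c\to\infty$ with $c=o(n^{2/5})$, and put $c_x=c+\lfloor x\sqrt c\rfloor$. Then
\[
\Big(c^{5/4}n^{-1/2}\big(\rho_{c_x}(n)-n\theta_{c_x}\big)\Big)_{x\in\R}\Rightarrow(G_x)_{x\in\R},
\]
where $G$ is the centered stationary Gaussian process with
\[
\E\,G_0G_x=\cK(x):=\int_0^\infty u^2(1-u|x|)\,e^{-u^2-u|x|}\,du .
\]
\end{description}
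\end{theorem}

For the columns, set $\chi_{n,k}=(nk)^{-1/6}\big(\lambda_1(n)+\dots+\lambda_k(n)-2\sqrt{nk}\big)$. Let $\chi_0,\chi_1,\dots$ be independent GUE Tracy--Widom variables.

\begin{theorem}[The permutation model -- Columns]\label{t:cols}
Let $n\to\infty$ and $k=k(n)\ge1$.
\begin{description}
\item[(i)] If $k=o(n^{1/5})$, then $(\chi_{n,k+j})_{j\ge0}\Rightarrow(\chi_j)_{j\ge0}$. In particular,
\[
\Big(\frac{\lambda_j(n)-\bar\lambda_j(n)}{n^{1/6}}\Big)_{j\ge1}\Rightarrow\big(j^{1/6}\chi_j-(j-1)^{1/6}\chi_{j-1}\big)_{j\ge1},
\]
and $(nk)^{-1/6}(\lambda_k-\bar\lambda_k)\Rightarrow\chi_1-\chi_0$ when $1\ll k\ll n^{1/5}$.
\item[(ii)] If $k/n^{1/5}\to\alpha\in(0,\infty)$, then $(\chi_{n,k+j})_{j\ge0}\Rightarrow(\chi^\alpha_j)_{j\ge0}$, a stationary sequence whose law depends only on $\alpha$. Moreover $(nk)^{-1/6}(\lambda_k-\bar\lambda_k)\Rightarrow\chi^\alpha_1-\chi^\alpha_0$, which is not almost surely constant.
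\item[(iii)] Let $k/n^{1/5}\to\infty$ and $k=o(n)$. Put
\[
m=\sqrt{\frac nk+\frac14}-\frac12,\qquad\tau^2=\frac{\sqrt\pi}{16}\,n^{3/4}k^{-7/4}.
\]
Then $\sup_{c\in\Z}|\P(\lambda_k(n)\ge c)-\Phi((m-c)/\tau)|\to0$.
\end{description}
\end{theorem}

The range in \textbf{(i)} is optimal. Indeed, the ordering of the columns forces $\chi^\alpha_2-2\chi^\alpha_1+\chi^\alpha_0\le\frac12\alpha^{-5/3}$, which independent Tracy--Widom variables violate with positive probability. The remaining range $k\asymp n$ is covered by \eqref{dual} and Theorem \ref{t:general}, which give $\P(\lambda_k\ge c)=\Phi((n\theta_c-k)/\sqrt{nv_c})+o(1)$ for each fixed $c$.

\subsection{The independence model}

\begin{theorem}[The independence model]\label{t:iid}
Fix $\mathbf p$ with at least two positive entries. Suppose that $\bar p=\max(p_0,\dots,p_\kappa)$ is attained $\nu+1$ times. Then
\[
\lim_{c\to\infty}\frac{v_c}{\theta_c}=\phi_\nu,\qquad\text{where }\phi_0=1\text{ and }\phi_\nu=\frac{4^\nu\,\nu!^2}{2\,(2\nu+1)!}\text{ for }\nu\ge1 .
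\]
So for $c\to\infty$, the row $\rho_c(n)$ is asymptotically normal exactly when its mean diverges. If $\nu\ge1$, $k\to\infty$ and $k=o(\sqrt n)$, then
\[
\frac k{\sqrt n}\Big(\lambda_k(n)-\sqrt{\bar p\nu n/k}\Big)\Rightarrow N\big(0,\bar p\nu\phi_\nu/4\big).
\]
\end{theorem}

The case $\nu\ge1$ consists of the critical and the non-simple supercritical regimes of \cite{LLPS}.

\section{Key combinatorial lemmas}\label{s:key}

\subsection{Carriers and height profiles}
A \emph{carrier} of capacity $c$ is an element $Y$ of the set $\cB_c$ of non-decreasing words of length $c$. We identify it with the periodic multiset $Y+\Z$, and write $Y(S)$ for the number of its points in $S\subset\R$.

To \emph{insert} a letter $u$, let $u'\in(u,u+1]$ be the first point of $Y+\Z$ strictly to the right of $u$, and move one point from $u'$ to $u$, periodically. This produces a new carrier $Y'$ and an \emph{output} letter, namely $u'$ reduced to $(0,1]$. The insertion \emph{wraps} if $u'>1$, that is, if $u\ge\max Y$.

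Let $J_c(w)$ be the number of wraps when a word $w$ of length $n$ is inserted into $(1,\dots,1)\in\cB_c$, and let $J_0(w)=n$. With our reversed order, the energy formula \cite[Lemma 3.3]{LLPS} (see also \cite{FOY,KL}) reads $\rho_1+\dots+\rho_c=n-J_c$. Thus
\begin{equation}\label{energy}
\rho_c=J_{c-1}-J_c .
\end{equation}
This is the only fact about the dynamics that we use.

\begin{lemma}\label{l:carrier}\leavevmode
\begin{description}
\item[(i)] Insertion is a bijection $\cB_c\times(0,1]\to(0,1]\times\cB_c$. On each of finitely many Borel pieces it permutes the coordinates.
\item[(ii)] Inserting the same letter into two carriers preserves inclusion of multisets.
\item[(iii)] After the insertion of a non-decreasing word of length $2c$, a carrier of capacity $c$ does not depend on its initial state.
\end{description}
\end{lemma}

A \emph{profile of slope $c$} is a right-continuous non-decreasing $f:\R\to\Z$ with $f(x+1)=f(x)+c$. Its jumps in $(0,1]$, with multiplicity, form a carrier. Insertion lifts to profiles as $I_uf=f+\one_{[u,u')+\Z}$, and $f(0)$ increases exactly when the insertion wraps. For a profile $a$ and a carrier $Y$ of any capacity, set
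\[
(a\star Y)(x)=\max_{x-1<y\le x}\{a(y)+Y([y,x])\}.
\]

\begin{lemma}\label{l:commute}
Let $a$ be a profile of slope $c$ with carrier $A$. Then $a\star Y$ is a profile of slope $c$, and
\[
(a\star Y)(0)=a(0)+\lis(AY)-c .
\]
If inserting $u$ into $Y$ produces $Y'$ and the output $u'$, then $I_u(a\star Y)=(I_{u'}a)\star Y'$.
\end{lemma}

\subsection{Last passage on a cylinder}
For a word $w=u_1\cdots u_n$ and real $y\le x$, define
\[
\ell_w(y,x)=\max_{y\le z_1\le\dots\le z_n\le x}\#\{t:z_t\in u_t+\Z\},\qquad\Delta_w(y,x)=\ell_w(y,x+1)-\ell_w(y,x).
\]
Clearly $\ell_w(y+1,x+1)=\ell_w(y,x)$, and $\ell_{ww'}(y,x)=\max_{y\le z\le x}\{\ell_w(y,z)+\ell_{w'}(z,x)\}$. The formula for $\lambda_k$ below is a form of \cite[Lemma 3.5]{LLPS}.

\begin{lemma}\label{l:lpp}
The function $\Delta_w(y,x)$ is non-decreasing in $y$ and non-increasing in $x$. Moreover,
\[
J_c(w)=\max_{k\in\Z_{\ge0}}\{\ell_w(0,k)-ck\},\qquad\lambda_k(w)=\Delta_w(0,k-1).
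\]
\end{lemma}

The next bound does not depend on $c$. It is the source of the uniformity in Theorem \ref{t:general}.

\begin{lemma}\label{l:add}
For all words $w,w'$ and all $c\ge1$, we have $|\rho_c(ww')-\rho_c(w)-\rho_c(w')|\le1$.
\end{lemma}

\section{Proof of Theorem \ref{t:general}}\label{s:general}

\subsection{The covariance formula}
Let $\pi_c$ be the law of $U_1\cdots U_c$ conditioned to be non-decreasing. By Lemma \ref{l:carrier}(i), insertion sends $\pi_c\otimes\mu$ to $\mu\otimes\pi_c$, as in \cite{KL,KLO}. Iteration gives the \emph{Burke property}: if a $\pi_c$-distributed carrier reads $U_1,\dots,U_t$, then its $t$ outputs and its final state have joint law $\mu^{\otimes t}\otimes\pi_c$.

\begin{lemma}\label{l:gamma}
Let $c,d\ge1$, and let $A\sim\pi_c$, $Y\sim\pi_d$, $U\sim\mu$ be independent. Then $\P(U\ge\max Y)=r_d$, and
\[
\gamma_{c,d}:=\Cov\big(\lis(AY),\one(U\ge\max Y)\big)=\sum_{l=\max(c,d)+1}^{c+d}\frac{h_{c+d-l}\,(h_{l+1}-r_dh_l)}{h_ch_d}.
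\]
\end{lemma}

\begin{proof}
The first claim is the definition of $r_d$. Let $\max(c,d)<l\le c+d$ and $e=l-d-1$. Then $\lis(AY)\ge l$ if and only if $A_{i+e}\le Y_i$ for some $1\le i\le c-e$. Take the least such $i$ and exchange tails, as in the proof of the Jacobi--Trudi identity:
\[
R=A_1\cdots A_{i+e}Y_i\cdots Y_d,\qquad S=Y_1\cdots Y_{i-1}A_{i+e+1}\cdots A_c .
\]
This is a bijection onto $\cB_l\times\cB_{c+d-l}$. Its inverse exchanges tails at the least $i$ with $R_{i+e}\le S_i$, where $S_{c-e}:=\infty$. It permutes coordinates piecewise, so
\begin{equation}\label{swap}
\P(\lis(AY)\ge l)=\frac{h_lh_{c+d-l}}{h_ch_d}.
\end{equation}
Given $U\ge\max Y$, the word $YU$ has law $\pi_{d+1}$. On this event $\lis(AY)\ge l$ if and only if $\lis(AYU)\ge l+1$, because a subsequence of $AY$ longer than $c$ ends in $Y$. Applying \eqref{swap} with $d+1$ and $l+1$ gives
\[
\P(\lis(AY)\ge l,\ U\ge\max Y)=\frac{h_{l+1}h_{c+d-l}}{h_ch_d}.
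\]
Since $\lis(AY)\ge\max(c,d)$ always, summing over $l$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:general} (i)}]
Write $J_c(t)=J_c(U_1\cdots U_t)$ and $\eta^c_t=J_c(t)-J_c(t-1)$. We claim that for all $c,d\ge1$,
\begin{equation}\label{claim}
\E\eta^d_t\to r_d,\qquad\Cov(J_c(t),\eta^d_{t+1})\to\gamma_{c,d}\qquad\text{as }t\to\infty.
\end{equation}

Take $A_0\sim\pi_c$ and $Y_0\sim\pi_d$, independent of each other and of the letters. Let $a_0$ be the profile with carrier $A_0$ and $a_0(0)=0$. Insert $U_1,U_2,\dots$ into $Y_0$ to get carriers $Y_t$. Insert the successive outputs into $a_0$ to get profiles $a_t$ with carriers $A_t$. By Lemma \ref{l:commute}, the profiles $g_t=a_t\star Y_t$ have slope $c$ and satisfy
\[
g_t=I_{U_t}g_{t-1},\qquad g_t(0)=a_t(0)+\lis(A_tY_t)-c .
\]
By the Burke property, $a_t$ is independent of $(Y_t,U_{t+1})$, and $A_t\sim\pi_c$, $Y_t\sim\pi_d$. With $\tilde\eta=\one(U_{t+1}\ge\max Y_t)$, it follows that $\Cov(g_t(0),\tilde\eta)=\gamma_{c,d}$ exactly.

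To change the initial states, let $s=\lfloor t/2\rfloor$. Outside an event of probability exponentially small in $t$, each of $U_1\cdots U_s$ and $U_{s+1}\cdots U_t$ contains $2\max(c,d)$ consecutive non-decreasing letters. Lemma \ref{l:carrier}(iii) then gives
\[
J_c(t)-g_t(0)=J_c(s)-g_s(0),\qquad\eta^d_{t+1}=\tilde\eta=\eta^*,
\]
where $\eta^*$ is the wrap indicator at step $t+1$ of a carrier of capacity $d$ restarted from a fixed state at time $s$. The variable $\eta^*$ is independent of $J_c(s)-g_s(0)$, and all variables involved are $O(t)$. This proves \eqref{claim}.

Now let $c\le d$. Lemma \ref{l:carrier}(ii) gives $\eta^d_t\le\eta^c_t$, so $\Cov(\eta^c_t,\eta^d_t)\to r_d(1-r_c)$. Hence the increments in $t$ of $\Cov(J_c(t),J_d(t))$ converge to
\[
r_d(1-r_c)+\gamma_{c,d}+\gamma_{d,c}=\Sigma_{c,d}.
\]
Therefore $\E J_c(n)/n\to r_c$ and $\Cov(J_c(n),J_d(n))/n\to\Sigma_{c,d}$. Both limits hold trivially for $c=0$, and \eqref{energy} finishes the proof.
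\end{proof}

\subsection{Uniform normal approximation}
Central limit theorems for almost additive functions are known in the setting of quasimorphisms \cite{BH}. We need a version with absolute constants.

\begin{lemma}\label{l:clt}
Let $q$ be a measurable function of words with $q(\emptyset)=0$, with $|q|\le1$ on single letters, and with $|q(ww')-q(w)-q(w')|\le1$. Suppose that $Q_n=q(U_1\cdots U_n)$ satisfies $\E Q_n/n\to\theta$ and $\Var Q_n/n\to v$. Then the three bounds of Theorem \ref{t:general}(ii) hold for $Q_n,\theta,v$.
\end{lemma}

\begin{proof}
Splitting a word in half gives $|\E Q_{2n}-2\E Q_n|\le1$ and $|\sd Q_{2n}-\sqrt2\sd Q_n|\le1$. Telescoping along $n,2n,4n,\dots$ yields
\[
|\E Q_n-n\theta|\le\sum_{i\ge1}2^{-i}=1,\qquad|\sd Q_n-\sqrt{nv}|\le\sum_{i\ge1}2^{-i/2}<3 .
\]
In particular $|\theta|\le2$ and $v\le16$.

Next we bound the tails. Put $s=\sqrt{nv}$, $b=2(s+4)$, $Z_j=Q_j-j\theta$ and $Z^*=\max_{j\le n}|Z_j|$. Chebyshev's inequality gives $\P(|Z_j|>b)\le1/4$ for $j\le n$. Cut the word at the first time that $|Z_j|>2b+1$. The remaining letters are independent of the past, so $\frac34\P(Z^*>2b+1)\le\P(|Z_n|>b)\le\frac14$. The steps of $Z$ are at most $4$ in size, so cutting at the first time that $|Z_j|>t$ gives
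\[
\P(Z^*>t+2b+6)\le\tfrac13\P(Z^*>t),\qquad t\ge0 .
\]
Hence $\E|Q_n-\E Q_n|^3\le C(1+\sqrt{nv})^3$ for every $n$.

For the last bound we may assume that $s$ is large. Cut the word into $B=\lceil s^{2/3}\rceil$ blocks of length at most $n/B+1$, and let $X_1,\dots,X_B$ be the centered values of $q$ on the blocks. They are independent, and
\[
\Big|Z_n-\sum X_i\Big|\le2B,\qquad\Big|\sd\sum X_i-s\Big|\le3\sqrt B,\qquad\E|X_i|^3\le C(s/\sqrt B)^3 .
\]
By the Berry--Esseen theorem, the distribution function of $Z_n/s$ is within $C(B^{-1/2}+B/s)\le Cs^{-1/3}$ of $\Phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:general} (ii)}]
By Lemma \ref{l:add} and the proof of (i), Lemma \ref{l:clt} applies to $q=\rho_c$. It remains to check the necessity of $nv_c\to\infty$. If $nv_c$ is bounded along a subsequence, then $\rho_c(n)$ is integer valued with bounded variance. It has an atom of mass bounded away from zero, and so is not asymptotically normal.
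\end{proof}

\section{Proofs of Theorems \ref{t:rows}, \ref{t:cols} (iii) and \ref{t:iid}}\label{s:gauss}

Let $\hat\Sigma_{c,d}=\Sigma_{c,d}+r_cr_d$ and $T_j=\sum_{i=0}^jh_ih_{j-i}$. Using the symmetry $i\leftrightarrow j-i$ to complete the sums in \eqref{Sigma}, we get
\[
\hat\Sigma_{c,c}=\frac{T_{2c+1}-r_cT_{2c}}{h_c^2},\qquad\hat\Sigma_{c-1,c}=\frac{T_{2c}-\frac12(r_{c-1}+r_c)T_{2c-1}}{h_{c-1}h_c}.
\]
With $r=r_{c-1}$ and $r_c=r-\theta_c$, this gives
\begin{equation}\label{vT}
h_c^2(v_c+\theta_c^2)=\big(T_{2c+1}-3rT_{2c}+3r^2T_{2c-1}-r^3T_{2c-2}\big)+\theta_c\big(T_{2c}-rT_{2c-1}\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t:rows}}]
Here $T_j=2^j/j!$ and $r=1/c$. The second bracket in \eqref{vT} vanishes, and the first equals $T_{2c}/(2c^2(2c+1))$. This is the formula in \eqref{vperm}. Positivity follows from $4^cc!^2/(2c+1)!=\int_0^1(1-t^2)^cdt>1/(c+1)$, and Stirling's formula gives the asymptotics. This proves (i).

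For (ii), let $c\le d$ and $0\le m\le c$, and put
\[
a_m=\prod_{i=1}^m\frac{c-i+1}{d+i},\qquad t_m=\frac{a_m}{d+m+1}=\frac{c!}{(c-m)!}\cdot\frac{d!}{(d+m+1)!}.
\]
Then $t_m((m+1)r_c-mr_d)=2t_m-r_ca_{m+1}-r_da_m$, with $a_{c+1}=0$. Summing over $m$ and comparing with \eqref{Sigma},
\[
\hat\Sigma_{c,d}=\sum_{m=0}^ct_m\Big(\frac{m+1}{c+1}-\frac m{d+1}\Big).
\]
Lowering $c$ by one multiplies $t_m$ by $(c-m)/c$, and lowering $d$ by one multiplies it by $(d+m+1)/d$. Taking differences term by term, we obtain for $c<d$
\begin{equation}\label{vcd}
v_{c,d}+\theta_c\theta_d=\frac1{cd}\sum_{m=0}^ct_m\Big[m^2\Big(\frac{m+1}d+\frac1{d+1}\Big)-(m+1)^2\Big(\frac mc-\frac1{c+1}\Big)\Big].
\end{equation}
Let $c\to\infty$, $(d-c)/\sqrt c\to x\ge0$ and $m/\sqrt c\to u$. Then $ct_m\to e^{-u^2-ux}$, and the square bracket tends to $u^2-u^3x$. For all $m$ we have $ct_m\le e^{-m(m-1)/2c}$, and the bracket is $O(1+(m/\sqrt c)^3)$. Dominated convergence gives
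\begin{equation}\label{vlimit}
c^{5/2}v_{c,d}\to\cK(x).
\end{equation}
By (i) this also holds for $d=c$, since $\cK(0)=\sqrt\pi/4$.

Now apply Lemma \ref{l:clt} to a finite sum $q=\sum_i\beta_i\rho_{c_{x_i}}$ with $\sum|\beta_i|\le1$. Its variance rate satisfies $c^{5/2}v\to\sum\beta_i\beta_j\cK(x_i-x_j)$. If this limit is positive, the lemma gives the required normal limit. If it is zero, the mean and variance bounds give convergence to $0$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:cols} (iii)}]
We have $k=n/(m(m+1))$, $m\to\infty$, $m=o(n^{2/5})$ and $\tau=o(m)$. For integers $c\sim m$,
\[
n\theta_c-k=(1+o(1))\frac{2n(m-c)}{m^3},\qquad nv_c\sim\frac{\sqrt\pi}4\,nm^{-5/2}\to\infty .
\]
So $(n\theta_c-k)/\sqrt{nv_c}=(1+o(1))(m-c)/\tau$, and the claim for such $c$ follows from \eqref{dual} and Theorem \ref{t:general}. There are integers $c_\pm\sim m$ with $(c_\pm-m)/\tau\to\pm\infty$, so monotonicity in $c$ covers all other values.
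\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:iid}}]
We expand $\prod(1-p_iz)^{-1}$ and its square, which generates $T_j$, in partial fractions.

Suppose $\nu=0$. Let $\beta\bar p$ be the second largest entry of $\mathbf p$, with multiplicity $e$. There are constants $B>0$, $B_1\ne0$ and $B_2$ such that
\[
h_c=\bar p^c(B+g_c),\quad g_c\sim B_1c^{e-1}\beta^c,\qquad T_j=\bar p^j\big(B^2j+B_2+O(j^{2e}\beta^j)\big).
\]
Hence $\theta_c\sim\bar pB^{-1}(2-\beta-\beta^{-1})g_c$ and $r=\bar p+O(\theta_c)$. The first bracket in \eqref{vT} is $\bar p^{2c}O(c\theta_c^2+c^{2e}\beta^{2c})=o(h_c^2\theta_c)$. The second is asymptotic to $B^2\bar p^{2c}\sim h_c^2$. Thus $v_c\sim\theta_c$.

Suppose $\nu\ge1$. Up to exponentially small errors, $h_c/\bar p^c$ and $T_j/\bar p^j$ are polynomials with leading terms $Bc^\nu/\nu!$ and $B^2j^{2\nu+1}/(2\nu+1)!$. Therefore
\[
r/\bar p-1\sim\nu/c,\qquad\theta_c=\bar p\nu c^{-2}(1+O(1/c)),\qquad T_{2c}/h_c^2\sim4c\phi_\nu .
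\]
On the polynomial $T_j/\bar p^j$, the operation $T_j\mapsto T_{j+1}-rT_j$ acts as $\bar p\,(D-(r/\bar p-1))$, where $D$ is the forward difference. With $a=2\nu$, the first bracket in \eqref{vT} is therefore asymptotic to
\[
\frac{\bar pT_{2c}}{(2c)^3}\big[(a+1)a(a-1)-3a\cdot(a+1)a+3a^2(a+1)-a^3\big]=-\frac{\bar p\nu T_{2c}}{4c^3}.
\]
The second is asymptotic to $T_{2c}/(2c)$. Hence $v_c\sim\bar p\nu T_{2c}/(4c^3h_c^2)\sim\phi_\nu\theta_c$.

Finally, let $c=\lceil\sqrt{\bar p\nu n/k}+x\sqrt n/k\rceil$ with $1\ll k\ll\sqrt n$. Then $nv_c\sim\phi_\nu k$ and
\[
n\theta_c-k=-2x\sqrt{k/(\bar p\nu)}+O(1+k^{3/2}n^{-1/2}).
\]
The error is $o(\sqrt k)$, so $\P(\lambda_k\ge c)\to\Phi(-2x/\sqrt{\bar p\nu\phi_\nu})$ by \eqref{dual} and Theorem \ref{t:general}.
\end{proof}

\section{Proof of Theorem \ref{t:cols} (i) and (ii)}\label{s:edge}

For uniform $\mu$, Lemma \ref{l:lpp} gives $\lambda_1+\dots+\lambda_k=\ell_{U_1\cdots U_n}(0,k)$ almost surely. We use the right side to define $\chi_{n,k}$ for real $k\ge1$, and prove convergence in that generality.

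It suffices to prove convergence when the number of letters is Poisson with mean $n$. Indeed, passage times increase with the number of letters, and with high probability $n$ lies between the counts of a Poisson process at times $n\pm n^{0.55}$. The corresponding change in $2\sqrt{nk}$ is $O(\sqrt k\,n^{0.05})=o((nk)^{1/6})$ for $k=O(n^{1/5})$.

\subsection{Comparison with the plane}
Let $\Pi$ be a rate-one Poisson process on $\R\times(0,1]$, extended periodically in the second coordinate. Let $\hat\Pi$ be a rate-one Poisson process on $\R^2$. Put
\[
N=\sqrt{nk},\qquad P_n=\frac{N^{1/3}}{2k}=\frac12(n/k^5)^{1/6},
\]
and let the scaled point $(x,t)$ stand for $(nt,\,kt+x/P_n)$. Thus $\Pi$ has period $P_n$ in $x$.

A \emph{path} is a continuous $\gamma:[s,t]\to\R$ for which $kr+\gamma(r)/P_n$ is non-decreasing in $r$. If it meets $H$ Poisson points at times in $(s,t]$, its \emph{weight} is
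\[
N^{-1/3}\big[H-2N(t-s)-2N^{2/3}(\gamma(t)-\gamma(s))\big].
\]
Weights add under concatenation. Write $\cL_n(x,s;y,t)$ and $\cL_n^\circ(x,s;y,t)$ for the largest weight from $(x,s)$ to $(y,t)$ in $\hat\Pi$ and in $\Pi$, respectively. Then $\chi_{n,k}=\cL_n^\circ(0,0;0,1)$.

We use two known results. First, by Dauvergne and Vir\'ag \cite[Theorem 1.7]{DV} and an area-preserving change of coordinates, $\cL_n$ converges in law to the directed landscape $\cL$, uniformly on compact subsets of $\{s<t\}$. The landscape is continuous, satisfies $\cL(x,r;y,t)=\max_z\{\cL(x,r;z,s)+\cL(z,s;y,t)\}$ for $r<s<t$, and $\cL(0,0;0,1)$ is GUE Tracy--Widom \cite{DOV}. Second, by \cite[Corollary 10.7]{DOV} there is a random $D$ with $\P(D>a)\le Ce^{-a^{3/2}/C}$ such that for all $\mathbf u=(x,s;y,t)$,
\[
\Big|\cL(\mathbf u)+\frac{(x-y)^2}{t-s}\Big|\le D\,(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|\mathbf u\|+2)}{t-s}\Big)\log^{2/3}(\|\mathbf u\|+2).
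\]

For $R\ge2$ and $0<\delta\le1$, let $\cG(R,M,\delta)$ be the event that $|\cL_n(x,s;y,t)+(x-y)^2/(t-s)|<M$ whenever $|x|,|y|\le R$, $s,t\in[-1,1]$ and $t-s\ge\delta$. The two results give
\begin{equation}\label{good}
\limsup_{n\to\infty}\P\big(\cG(R,M,\delta)\text{ fails}\big)\le C\exp\big(-M/(C\log^2R)\big).
\end{equation}
By concatenation, $\cL_n(x,s;y,t)\le\cL_n(x,s-\delta;y,t)-\cL_n(x,s-\delta;x,s)$. So on $\cG(R,M,\delta)$,
\begin{equation}\label{upper}
\cL_n(x,s;y,t)\le2M-\frac{(x-y)^2}{t-s+\delta}\qquad\text{for }|x|,|y|\le R,\ 0\le s\le t\le1 .
\end{equation}

The following comparison is a Poisson version of McDiarmid's inequality for clutter percolation \cite{M}.

\begin{lemma}\label{l:compare}
Fix a Borel family of paths from $(0,0)$ to $(y,1)$ and a number $a$. The probability that the family contains a path of weight at least $a$ is no larger in $\Pi$ than in $\hat\Pi$.
\end{lemma}

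\begin{proof}
Work in unscaled coordinates. The indicator $F$ of the event is increasing and depends on a bounded region. Let $D_SF$ be its increase when the set $S$ is added. A path meets each vertical line at most once, so $D_{\{t\}\times(u+\Z)}F=\max_jD_{\{(t,u+j)\}}F$. Let $\Pi_\beta$ be the union of independent periodic and planar Poisson processes of rates $1-\beta$ and $\beta$. The derivative formula for Poisson processes \cite[Ch.~19]{LP} gives
\[
\frac d{d\beta}\E F(\Pi_\beta)=\int_0^n\!\!\int_0^1\E\Big[\sum_{j\in\Z}D_{\{(t,u+j)\}}F(\Pi_\beta)-D_{\{t\}\times(u+\Z)}F(\Pi_\beta)\Big]\,du\,dt\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:local}
Let $y_n$ be bounded, and fix $a,b>0$. Call a path $\gamma$ from $(0,0)$ to $(y_n,1)$ heavy if its weight is at least $-a$. In both environments, the upper limits in $n$ of the probabilities of the following events tend to $0$.
\begin{description}
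\item[(i)] As $R\to\infty$: some heavy path has $\max|\gamma|\ge R$.
\item[(ii)] As $m\to\infty$: some heavy path has $|\gamma(t)-\gamma(s)|\ge b/m$ for some $|t-s|\le m^{-4}$.
\end{description}
\end{lemma}

\begin{proof}
By Lemma \ref{l:compare} it suffices to treat $\hat\Pi$. On $\cG(R,R,1)$, split a path at a visit to $\pm R$. By \eqref{upper} its weight is at most $4R-R^2/2$, and (i) follows from \eqref{good}. On $\cG(R,m,m^{-4})$, split a path that stays in $[-R,R]$ at the times $s,t$ in (ii). Its weight is at most $6m-b^2m^2/2$. Let $m\to\infty$ and then $R\to\infty$, using (i).
\end{proof}

\subsection{Independent Tracy--Widom limits}

\begin{proof}[\textbf{Proof of Theorem \ref{t:cols} (i)}]
Here $P_n\to\infty$. Fix $j_0\ge1$, and choose $\eps_n\to0$ with $\eps_nP_n\to\infty$. For $0\le j\le j_0$, consider the unscaled strip
\[
S_j=\{(nt,z):0\le t\le1,\ |z-(k+j)t|<\eps_n\}.
\]
It is narrower than one period, so $\Pi\cap S_j$ is a Poisson process. Complete it to a planar Poisson process $\hat\Pi^j$, using independent points outside $S_j$ for each $j$. Let $\cL_n^j$ be the field $\cL_n$ built from $\hat\Pi^j$, with $k+j$ in place of $k$.

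In these coordinates the width of $S_j$ tends to infinity. By tightness and Lemma \ref{l:local}(i), with high probability the planar optimal path stays in $S_j$. The periodic optimum is then at least as large, so by the same lemma it too is attained in $S_j$ with high probability. Hence $\P(\chi_{n,k+j}=\cL^j_n(0,0;0,1))\to1$.

Let $(\cL^0,\dots,\cL^{j_0})$ be a joint subsequential limit at rational arguments. Each component extends to a directed landscape. Let $F$ be the set of fractions in $[0,1]$ with denominator at most $j_0$, and fix $\zeta>0$. At times at distance at least $\zeta$ from $F$, the strips are disjoint modulo the period once $2\eps_n<\zeta$. So the restrictions of the $\hat\Pi^j$ to these times are independent.

Letting $n\to\infty$ and then $\zeta\to0$, we see that the families
\[
\{\cL^j(x,s;y,t):[s,t]\subset[0,1]\setminus F\},\qquad0\le j\le j_0,
\]
are independent. By continuity and composition at the times in $F$, the $j$th family determines $\cL^j(0,0;0,1)$. These variables are therefore independent, and each is Tracy--Widom.
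\end{proof}

\subsection{The critical window}

\begin{proof}[\textbf{Proof of Theorem \ref{t:cols} (ii)}]
Now $P_n\to P=\frac12\alpha^{-5/6}$. Fix $j_0$ and let $V_n^j=\cL_n^\circ(0,0;jP_n,1)$ for $0\le j\le j_0$. Expanding $2\sqrt{n(k+j)}$ gives $\chi_{n,k+j}=(1+o(1))(V_n^j+j^2P^2)+o(1)$. We show that the vector $V_n$ has a limit law depending only on $\alpha$. Stationarity then follows on replacing $k$ by $k+1$.

\smallskip\noindent\textbf{Step 1. Local passage times.}
Let $m$ be a large multiple of $5$, and put $\delta=m^{-4}$. For $1\le i\le m^4$ and $|x-y|\le1/m$, consider the paths from $(xP_n,(i-1)\delta)$ to $(yP_n,i\delta)$ that stay within $2P_n/m$ of $xP_n$. Let $W_i(x,y)$ be their largest weight in $\Pi$, truncated to $[-m^3,m^3]$. The fields $W_i$ are i.i.d., and $W_i(x+1,y+1)=W_i(x,y)$.

Let $I\subset[0,2]$ be an interval of length at most $1-5/m$. For $x\in I$, all these paths lie in a strip narrower than one period, on which we can couple $\Pi=\hat\Pi$. Take $M=P^2m^2/6$ and work on $\cG(3P+2,M,\delta)$. A planar path that reaches distance $2P_n/m$ from its start has weight at most $4M-2P_n^2m^2$ by \eqref{upper}. The optimum exceeds $-M-P_n^2m^2$, which is larger for large $n$. So outside an event of probability at most $\eps_m+o(1)$, where $\eps_m=Ce^{-m^2/C}$ and $C=C(P)$, no truncation occurs and
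\begin{equation}\label{chart}
W_i(x,y)=\cL_n(xP_n,(i-1)\delta;\,yP_n,i\delta)\qquad\text{for }x\in I,\ |x-y|\le1/m .
\end{equation}

\smallskip\noindent\textbf{Step 2. Finite approximation.}
Two intervals $I$ cover a period. So with probability at least $1-2m^4\eps_m-o(1)$ no $W_i$ is truncated, and then $V_n^j\ge-m^7$ by concatenation. Lemma \ref{l:compare} bounds the upper tail of $V_n^j$. Hence $V_n$ is tight.

By \eqref{chart} and the continuity of $\cL$, there is an integer $q=q(m,P)$ with the following property. Rounding both arguments down to the grid $(mq)^{-1}\Z$ changes $W_1$ uniformly by at most $m^{-5}$, outside an event of probability $2\eps_m+m^{-5}+o(1)$. Define
\[
V^j_{n,m}=\max\sum_{i=1}^{m^4}W_i(x_{i-1},x_i),
\]
the maximum being over grid sequences with $x_0=0$, $x_{m^4}=j$ and $|x_i-x_{i-1}|\le1/m$.

If no truncation occurs, then $V^j_{n,m}\le V^j_n$. In the other direction, by Lemma \ref{l:local}(ii) an optimal path for $V_n^j$ moves by less than $P_n/m$ within each time interval of length $\delta$, with probability close to $1$ for large $m$. Rounding its positions down gives an admissible grid sequence and costs at most $1/m$. Hence
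\begin{equation}\label{approx}
\lim_{m\to\infty}\limsup_{n\to\infty}\P\big(|V_n^j-V^j_{n,m}|>1/m\big)=0 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Uniqueness of the limit.}
Take two sequences $(n,k)$ with the same $\alpha$, along which $V_n$ converges in law. On the grid, $W_1$ is a bounded vector of fixed dimension. After a diagonal extraction, its law converges for every $m$, to $\nu_m$ along one sequence and to $\nu_m'$ along the other.

Cut $\R/\Z$ into $b=m/5$ equal arcs. Omit the coordinates whose first argument $x$ lies in any one arc. By \eqref{chart}, the remaining marginals of $\nu_m$ and $\nu'_m$ are each within total variation distance $\eps_m$ of the same marginal of the directed landscape.

We pass from these marginals to the whole circle by approximate inclusion--exclusion, in the spirit of \cite{LN}. Let $E$ be an event that prescribes an upper bound for each coordinate. Write $E=E_1\cap\dots\cap E_b$, where $E_l$ contains the bounds with $x$ in the $l$th arc. The product $\prod_l(\one_{E_l}-\frac12)$ has absolute value $2^{-b}$. Its expansion consists of $\one_E$ and of terms that omit at least one arc, whose coefficients have total absolute value at most $(3/2)^b$. Therefore
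\begin{equation}\label{incl}
|\nu_m(E)-\nu_m'(E)|\le2^{1-b}+2(3/2)^b\eps_m=o(m^{-4}),
\end{equation}
uniformly in $E$.

Given all fields but one, the event $\{V^j_{n,m}\le s_j\text{ for all }j\le j_0\}$ is an event of this type for the remaining field. Replace $\nu_m$ by $\nu'_m$ in the $m^4$ fields, one at a time. By \eqref{incl}, the joint distribution functions of the two limits of $(V^j_{n,m})_j$ differ by $o(1)$ as $m\to\infty$. By \eqref{approx}, the two limits of $V_n$ coincide. This proves convergence.

\smallskip\noindent\textbf{Step 4. Non-degeneracy.}
Suppose that $\chi_1^\alpha-\chi_0^\alpha$ is constant. By stationarity it is zero. Return to the word $w=U_1\cdots U_n$ of fixed length, and put
\[
c=\lfloor\sqrt{n/k}\rfloor,\qquad g=\lfloor\tfrac12n^{1/2}k^{-3/2}\rfloor\asymp(nk)^{1/6}.
\]
The law of $\Delta_w(y,x)$ depends only on $x-y$. The convergence proved for real $k$ therefore gives, for fixed $x-y-k$,
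\begin{equation}\label{linear}
\Delta_w(y,x)=c-g\,(x-y-k+\tfrac12)+o_{\P}(g).
\end{equation}
By periodicity and the monotonicity in Lemma \ref{l:lpp}, this is uniform over $|x-y-k|\le4$.

Define a function on $(\R/\Z)^2$ by
\[
\Psi_c(y,x)=\max_{j\in\Z,\ x+j\ge y}\{\ell_w(y,x+j)-c(x+j-y)\}.
\]
The expression in braces is concave in $j$. By \eqref{linear}, with high probability its maximizers for the slopes $c$ and $c+g$ all satisfy $|x+j-y-k|\le2$. Compare the term $j+1$ of $\Psi_c$ with the term $j$ of $\Psi_{c+g}$, using \eqref{linear} again. This gives, uniformly,
\[
\Psi_c=\Psi_{c+g}+g(k-\tfrac12)+o_{\P}(g).
\]

Fix an integer $T$, and cut $U_1\cdots U_{Tn}$ into $T$ blocks of length $n$, with functions $\Psi_c^{(i)}$. By Lemma \ref{l:lpp}, $J_c(Tn)$ is the maximum of $\sum_i\Psi^{(i)}_c(z_{i-1},z_i)$ over $z_i\in\R/\Z$ with $z_0=z_T=0$. Hence
\begin{equation}\label{const}
\frac1g\sum_{i=1}^g\rho_{c+i}(Tn)=\frac{J_c(Tn)-J_{c+g}(Tn)}g=T(k-\tfrac12)+o_{\P}(1).
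\end{equation}
The average on the left satisfies the hypotheses of Lemma \ref{l:clt}. Let $v$ be its variance rate and $x_0=\lim g/\sqrt c\in(0,\infty)$. By \eqref{vlimit},
\[
c^{5/2}v\to\frac1{x_0^2}\iint_{[0,x_0]^2}\cK(s-t)\,ds\,dt=\frac2{x_0^2}\int_0^\infty e^{-u^2}\big(1-(1+ux_0)e^{-ux_0}\big)\,du>0 .
\]
Since $c\asymp n^{2/5}$, the product $nv$ is bounded away from zero. For large $T$, the normal approximation in Lemma \ref{l:clt} contradicts \eqref{const}.
\end{proof}

\section{Proofs of combinatorial lemmas}\label{s:comb}

\begin{proof}[\textbf{Proof of Lemma \ref{l:carrier}}]
(i) The inverse map takes the last point of $Y'+\Z$ strictly to the left of $u'$ and moves it to $u'$. The permutation of coordinates depends only on the relative order of the letters.

(ii) Let $X\subset Y$. If the position ejected from $Y$ carries a point of $X$, then $X$ ejects from the same position. Otherwise the removal from $Y$ does not affect the inclusion.

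(iii) While a non-decreasing word is inserted, the number of entries larger than the current letter drops at each step until it is zero. So it is zero after $c$ steps. Each of the next $c$ steps removes the smallest entry and appends the new letter, and the carrier ends up equal to the last $c$ letters.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:commute}}]
Let $Y$ have capacity $d$, and put $f=a\star Y$. Clearly $f(x+1)=f(x)+c$. Let $x<x'<x+1$, and let $y$ be optimal for $f(x)$. If $y>x'-1$, then $y$ is admissible for $x'$. Otherwise a point $y'$ just above $x'-1$ has $Y([y',x'])=d$ and $a(y')\ge a(y)$. In both cases $f(x')\ge f(x)$. If $(x,x']$ contains no point of $A+\Z$ or $Y+\Z$, then also $f(x')\le f(x)$. So $f$ is a profile. Further,
\[
f(1)=a(0)+\max_{0<y\le1}\{A((0,y])+Y([y,1])\}=a(0)+\lis(AY).
\]

Let $X$ and $X'$ be the one-point carriers at $u$ and $u'$, so that $Y+X=Y'+X'$ as measures. Every profile $f$ satisfies $I_uf=f\star X$. It therefore suffices to prove, for $y\le x<y+2$ and $Z=[y,x]\cap(x-1,y+1)$, that
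\begin{equation}\label{kernel}
\max_{z\in Z}\{Y([y,z])+X([z,x])\}=\max_{z\in Z}\{X'([y,z])+Y'([z,x])\}.
\end{equation}
The set $[y,x]\setminus Z$ consists of the possibly empty interval $[y,x-1]$ and its translate by $1$. It contributes $(Y+X)([y,x-1])$ to both sides.

The interval $Z$ contains at most one point of $X$. Its contribution to the left side is $(Y+X)(Z)$, less one if $Z$ contains a point of $X$ and a strictly larger point of $Y$. Its contribution to the right side is $(Y'+X')(Z)$, less one if $Z$ contains a point of $X'$ and a strictly smaller point of $Y'$. With $u'\in(u,u+1]$, both exceptions occur exactly when $Z$ contains an integer translate of $[u,u']$. This proves \eqref{kernel}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:lpp}}]
Let $y\le y'\le x'\le x$. Take optimal sequences for $\ell_w(y,x)$ and $\ell_w(y',x')$, and replace them by their coordinatewise minimum and maximum. This shows that
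\[
\ell_w(y,x)+\ell_w(y',x')\le\ell_w(y,x')+\ell_w(y',x).
\]
Hence $\Delta_w$ is non-decreasing in $y$. Since $\Delta_w(y,x)=\ell_w(y-1,x)-\ell_w(y,x)$, it is also non-increasing in $x$.

For a profile $f$ we have $I_uf(x)=\max_{z\le x}\{f(z)+\one(z\in u+\Z)\}$. By induction, inserting $w$ into the profile $c\lfloor x\rfloor$ produces $\max_{j\in\Z,\,j\le x}\{cj+\ell_w(j,x)\}$. At $x=0$ this is the formula for $J_c$, which also holds for $c=0$. As $\ell_w(0,k)$ is concave in $k$,
\[
J_c(w)=\ell_w(0,0)+\sum_{k\ge1}\big(\Delta_w(0,k-1)-c\big)_+ .
\]
By \eqref{energy}, $\rho_c$ counts the $k$ with $\Delta_w(0,k-1)\ge c$. Thus $\lambda_k=\Delta_w(0,k-1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:add}}]
Let $k=\rho_c(ww')$, and choose $z\in[0,k]$ with $\ell_{ww'}(0,k)=\ell_w(0,z)+\ell_{w'}(z,k)$. By periodicity, we may lengthen either piece by one turn without changing the value of the other. This gives
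\[
\Delta_w(0,z)\le\lambda_{k+1}(ww')<c,\qquad\Delta_{w'}(z,k)\le\lambda_{k+1}(ww')<c .
\]
Shortening a piece by one turn gives $\Delta_w(0,z-1)\ge\lambda_k(ww')\ge c$ if $z\ge1$, and $\Delta_{w'}(z,k-1)\ge c$ if $z\le k-1$. By the monotonicity in Lemma \ref{l:lpp},
\[
\lfloor z\rfloor\le\rho_c(w)\le\lceil z\rceil,\qquad k-\lceil z\rceil\le\rho_c(w')\le k-\lfloor z\rfloor .
\]
Adding these bounds proves the lemma.
\end{proof}

\section{Open questions and final remarks}

\noindent\textbf{The crossover law.} We have no formula for the law of $\chi_1^\alpha-\chi_0^\alpha$. We expect $(\chi_j^\alpha)$ to consist of passage times with prescribed winding in the periodic directed landscape of \cite{ACS}, with the parabola removed. That identification is not proved here.

\smallskip\noindent\textbf{The rate of normal approximation.} Since $\rho_c$ is integer valued, the exponent $1/6$ in Theorem \ref{t:general} cannot be raised above $1/2$. Does $1/2$ hold uniformly in $c$ and $\mu$?

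\smallskip\noindent\textbf{Higher invariant diagrams.} The row densities of the higher Young diagrams of \cite{KL} are ratios of rectangular Schur polynomials. It would be interesting to find the analogue of \eqref{Sigma} for them.

\end{document}
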